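\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cntd}{\mathcal{C}^\circ_{n,t,d}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\Cs}{\mathbf{C}}

\begin{document}

\title[Spin RS models by contraction of the cycle]{Spin Ruijsenaars--Schneider models from cyclic quivers\\ by contraction of the cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

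\begin{abstract}
Fairon proved that the multiplicative quiver variety of a cyclic quiver, framed by $d$ arrows at one vertex, has an open subset which is Poisson isomorphic to the phase space of the trigonometric spin Ruijsenaars--Schneider system. We give a short proof. Contracting the cycle to a loop preserves the quasi-Poisson bracket before reduction, and this comes down to three identities in which the spins do not appear. We also show that the open subset is dense, and we give short proofs of the involutivity and Liouville integrability of the associated Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the realisation of Ruijsenaars--Schneider (or RS) systems on multiplicative quiver varieties (or MQVs). These varieties were defined by Crawley-Boevey and Shaw \cite{CBS}, and Van den Bergh \cite{VdB1,VdB2} obtained their Poisson structure by quasi-Hamiltonian reduction in the sense of \cite{AMM,AKSM}. Chalykh and Fairon found the trigonometric RS system on the MQV of a cyclic quiver with one framing arrow \cite{CF1}. They then showed that the Jordan quiver with $d$ framing arrows carries the spin RS system of Krichever and Zabrodin \cite{KrZ}, which settled a conjecture of Arutyunov and Frolov \cite{AF,CF2}.

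Cyclic quivers with $m\geq2$ vertices and $d$ framing arrows at one vertex were studied by Fairon in \cite{F1}. The main result there is an explicit Poisson isomorphism between open subsets of the MQVs of the cyclic and Jordan quivers \cite[Propositions 5.2 and 5.3]{F1}. Its proof finds the double brackets of the spin variables by induction, deduces the brackets of a family of trace functions, and compares them term by term with their Jordan analogues \cite[Appendices A.1, A.2 and B]{F1}. The later paper \cite{F2} allows arbitrary framings and also proceeds by computing the reduced brackets.

\medskip

We make the comparison before reduction. Let $X_s,Y_s$ represent the arrows of the doubled cycle, and consider
\[
A=X_0\cdots X_{m-1}\,,\qquad B=t^{-1}(1+Y_{m-1}X_{m-1})\,,
\]
where $t$ is the product of the deformation parameters. The framing interacts with the cycle only through the group action at the framed vertex, so it plays no role in the comparison. The matrix $A$ does not involve the $Y_s$, and $B^{-1}$ is, up to a constant, the moment map at one end of an arrow. These two facts give the three brackets between $A$ and $B$ in one line each, and they are the brackets of the Jordan quiver. No spin variables, trace functions or local coordinates are needed.

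The idea that operations on graphs give Poisson maps goes back to Fock and Rosly \cite{FR}. Its quasi-Hamiltonian counterpart is that gluing in a copy of the double changes nothing \cite{AMM}; see also \cite{LBS,Ma}, and \cite{Bi} for contractions of quivers. We use this idea but none of those results. The formula for the isomorphism is Fairon's.

We also treat the two theorems that accompany the isomorphism in \cite{F1}. Involutivity \cite[Theorem 5.4]{F1} follows from the moment map property and a single bracket. For Liouville integrability \cite[Theorem 5.8]{F1} we supply proofs of functional independence and of the non-degeneracy of the reduced bracket. That statement needs two small corrections, explained in \S\,\ref{ss:final}. Finally, the open subsets are called dense in the introduction of \cite{F1}, and we include a proof of this.

\medskip

The layout is as follows. Section \ref{prel} recalls Van den Bergh's bracket, and Section \ref{qP} contains the computations with it. Section \ref{jordan} describes the Jordan quiver case, and Section \ref{cyclic} proves the theorems. The whole proof of the Poisson isomorphism consists of Lemma \ref{basic}, Proposition \ref{contract} and \S\,\ref{ss:iso}. The two appendices are needed only for density and Liouville integrability.

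\subsection{Notations}
We work over $\CC$, and identify scalars with scalar matrices. If $P$ is a matrix-valued function and $\xi$ is a constant matrix with the (block) shape of $P^\top$, we put $P_\xi=\tr(\xi P)$. The integers $n,d,m$ are positive, $\Z_m=\Z/m\Z$, and $\alpha,\beta$ run over $1,\ldots,d$.

\section{Preliminaries}\label{prel}

\subsection{The quasi-Poisson bracket of a quiver}
Let $Q$ be a quiver with double $\bar Q$, and set $\epsilon(a)=1$, $\epsilon(a^*)=-1$, $a^{**}=a$ for $a\in Q$. At each vertex $s$, fix a dimension $n_s$ and a total order on the arrows of $\bar Q$ leaving $s$. We write $a<b$ only for arrows leaving the same vertex. A representation assigns an $n_r\times n_s$ matrix $M_a$ to each $a:r\to s$ in $\bar Q$. Let $\MM$ be the space of representations for which all the matrices
\[
T_a=1+M_aM_{a^*}
\]
are invertible. The group $\prod_s\Gl_{n_s}$ acts on it by $M_a\mapsto g_rM_ag_s^{-1}$.

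For a function $f$ on $\MM$, define matrices $\partial_af$ and $\nabla_af$ by
\[
\dd f=\sum_{a\in\bar Q}\tr(\partial_af\,\dd M_a)\,,\qquad \nabla_af=M_a\,\partial_af-\partial_{a^*}f\,M_{a^*}\,.
\]
Thus $\nabla_af$ is the gradient of $f$ along the action $(M_a,M_{a^*})\mapsto(gM_a,M_{a^*}g^{-1})$. The sum $\nabla^{(s)}f$ of the $\nabla_af$ over the arrows leaving $s$ is the gradient along the action of $\Gl_{n_s}$. Van den Bergh's bracket is
\begin{align}
\{f,g\}&=\sum_{a\in Q}\{f,g\}_a-\frac12\sum_{a<b}\tr\big(\nabla_af\,\nabla_bg-\nabla_ag\,\nabla_bf\big)\,,\label{br}\\
\{f,g\}_a&=\frac12\tr\big((T_{a^*}\,\partial_af+\partial_af\;T_a)\,\partial_{a^*}g\big)-(f\leftrightarrow g)\,.\label{bra}
\end{align}
This is the bivector of \cite[Theorem 6.7.1]{VdB1} written with matrices. To compare with the tables in \cite{F1,CF2}, note that a double bracket $\{\!\{p,p'\}\!\}=c'\otimes c''$ corresponds to $\{P_\xi,P'_\zeta\}=\tr(\zeta c'\xi c'')$.

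\begin{thm}[{\cite[Theorem 6.7.1 and \S\,7.13]{VdB1}}]\label{vdb}
The bracket \eqref{br} is quasi-Poisson. Its moment map is $\Phi_s=\prod T_a^{\epsilon(a)}$, the product being over the arrows leaving $s$ in increasing order. That is,
\begin{equation}\label{mom}
\{(\Phi_s^{\pm1})_\xi,g\}=\mp\frac12\tr\big((\Phi_s^{\pm1}\xi+\xi\Phi_s^{\pm1})\,\nabla^{(s)}g\big)\,.
\end{equation}
For scalars $q_s\in\CC^\times$, the bracket of invariant functions descends to a Poisson bracket on the affine quotient of the level set $\{\Phi_s=q_s\text{ for all }s\}$.
\end{thm}

For a single arrow $a\in Q$ and $b\in\{a,a^*\}$, the moment map property reads
\begin{equation}\label{mom1}
\{(T_b)_\xi,g\}_a=-\frac{\epsilon(b)}2\tr\big((T_b\xi+\xi T_b)\,\nabla_bg\big)\,.
\end{equation}
To check it, substitute $\partial_bf=M_{b^*}\xi$ and $\partial_{b^*}f=\xi M_b$ in \eqref{bra}, and use $T_aM_a=M_aT_{a^*}$ and $T_{a^*}M_{a^*}=M_{a^*}T_a$.

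\subsection{Multiplicative quiver varieties}\label{ss:mqv}
From now on $Q$ has vertices $\Z_m\cup\{\infty\}$ and arrows $x_s:s\to s+1$, $v_\alpha:\infty\to0$, with opposites $y_s$, $w_\alpha$. The Jordan quiver is the case $m=1$. As in \cite{F1}, the orders are
\[
x_s<y_{s-1}\ \ (s\neq0)\,,\qquad x_0<y_{m-1}<w_1<\dots<w_d\,,\qquad v_1<\dots<v_d\,.
\]
We take $n_s=n$ on the cycle and $n_\infty=1$. The matrices are written $X_s,Y_s,V_\alpha,W_\alpha$, and the space they form is $\MM(m)$.

Given $q_0,\ldots,q_{m-1}\in\CC^\times$, put $t_s=q_0\cdots q_s$ and $t=t_{m-1}$. Let $\NN(m)\subset\MM(m)$ be the level set
\begin{equation}\label{level}
T_{x_s}=q_sT_{y_{s-1}}\quad(s\neq0)\,,\qquad T_{x_0}=q_0\,T_{w_d}\cdots T_{w_1}T_{y_{m-1}}\,.
\end{equation}
The equation $\Phi_\infty=t^{-n}$ follows by taking determinants. We assume throughout that $q$ is \emph{regular}: $t$ is not a root of unity, and $t_r/t_s\notin t^{\Z}$ for $0\leq r<s<m$. Then $G=(\Gl_n)^m$ acts freely on $\NN(m)$, and the MQV $\Cc(m)=\NN(m)/G$ is smooth of dimension $2nd$ with a non-degenerate Poisson bracket. This is due to \cite{CBS,VdB2}; see \cite[Section 2]{CF1}.

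A superscript $\circ$ denotes the open subset where all $X_s$ are invertible. There we put $Z_s=Y_s+X_s^{-1}$, so that $T_{x_s}=X_sZ_s$ and $T_{y_s}=Z_sX_s$.

\section{The quasi-Poisson structure of the cycle}\label{qP}

Form the $mn\times mn$ block matrices $X=\sum_sX_s$, $Y=\sum_sY_s$ and $Z=Y+X^{-1}$. Put $\nabla_x=\sum_s\nabla_{x_s}$, $\nabla_y=\sum_s\nabla_{y_s}$ and $\nabla=\nabla_x+\nabla_y$, which are block diagonal. On functions of $X$ and $Y$ alone, \eqref{br} is the bracket of the unframed cycle,
\begin{equation}\label{brcyc}
\{f,g\}=\{f,g\}_x-\frac12\tr\big(\nabla_xf\,\nabla_yg-\nabla_xg\,\nabla_yf\big)\,,
\end{equation}
where $\{-,-\}_x=\sum_s\{-,-\}_{x_s}$ is given by \eqref{bra} in block matrices. Its moment map is $\Theta=(1+XY)(1+YX)^{-1}$. Statements involving $Z$ are made on $\MM^\circ(m)$.

\begin{lem}\label{basic}
Put $\varepsilon=1$ if $U\in\{X,1+XY\}$, and $\varepsilon=-1$ if $U\in\{Y,Z\}$. Then
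\begin{align}
\{U_\xi,U_\zeta\}&=\frac\varepsilon2\tr\big(U^2[\xi,\zeta]\big)=-\frac\varepsilon2\tr\big((U\xi+\xi U)[U,\zeta]\big)\,,\label{UU}\\
\{X_\xi,Z_\zeta\}&=\frac12\tr\big(\zeta\,(ZX\xi+\xi XZ+Z\xi X-X\xi Z)\big)\,.\label{XZ}
\end{align}
\end{lem}

\begin{proof}
The two expressions in \eqref{UU} agree by cyclicity of the trace. For $U=1+XY$ we have $\nabla_yU_\xi=0$, and \eqref{UU} is \eqref{mom1}.

For $U=X,Y,Z$ we have $\{U_\xi,U_\zeta\}_x=0$. This is clear for $X$ and $Y$. For $Z$ it holds because the first term of \eqref{bra} is $-\frac12\tr(Z\xi X^{-1}\zeta+Z\zeta X^{-1}\xi)$, which is symmetric in $\xi,\zeta$. Also $\{X_\xi,Z_\zeta\}_x=\frac12\tr((ZX\xi+\xi XZ)\zeta)$. It remains to insert in \eqref{brcyc} the gradients $(\nabla_x,\nabla_y)U_\xi$, which are $(X\xi,-\xi X)$ for $U=X$ and $(-\xi U,U\xi)$ for $U=Y,Z$.
\end{proof}

We use $(X,Z,V_\alpha,W_\alpha)$ as coordinates on $\MM^\circ(1)$. The next result is the heart of the paper.

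\begin{prop}\label{contract}
Let $m\geq2$, $A=X_0\cdots X_{m-1}$ and $B=t^{-1}T_{y_{m-1}}$. The map
\[
\pi:\MM^\circ(m)\to\MM^\circ(1)\,,\qquad (X_s,Y_s,V_\alpha,W_\alpha)\mapsto(A,B,V_\alpha,W_\alpha)\,,
\]
is equivariant for the projection of $G$ onto its factor at the vertex $0$, and it preserves the brackets \eqref{br}.
\end{prop}

\begin{proof}
Equivariance is clear. Let $f,g$ be functions of $A,B,V_\alpha,W_\alpha$, and go through the terms of \eqref{br}.
\begin{itemize}
\item At a vertex $s\neq0$ of the cycle, $f$ and $g$ are invariant. Hence $\nabla_{y_{s-1}}=-\nabla_{x_s}$ on both, and the term of the pair $x_s<y_{s-1}$ vanishes.
\item The terms containing only framing arrows are the same for both quivers.
\item The terms pairing some $w_\alpha$ with the cycle involve the cycle only through $\nabla_{x_0}+\nabla_{y_{m-1}}$. This is the gradient along simultaneous conjugation of $A$ and $B$, as it is for the Jordan quiver.
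\end{itemize}
What is left is
\[
\sum_s\{f,g\}_{x_s}-\frac12\tr\big(\nabla_{x_0}f\,\nabla_{y_{m-1}}g-\nabla_{x_0}g\,\nabla_{y_{m-1}}f\big)\,,
\]
and it suffices to evaluate this on the entries of $A$ and $B$. The first sum vanishes on two entries of $A$, because $A$ contains no $Y_s$. For $f=B_\xi$ it equals $\frac12\tr((B\xi+\xi B)\nabla_{y_{m-1}}g)$ by \eqref{mom1}. Since
\[
\nabla_{x_0}A_\xi=A\xi\,,\qquad\nabla_{y_{m-1}}A_\xi=-\xi A\,,\qquad\nabla_{x_0}B_\xi=0\,,\qquad\nabla_{y_{m-1}}B_\xi=[B,\xi]\,,
\]
we obtain
\begin{align*}
\{A_\xi,A_\zeta\}&=\tfrac12\tr\big(A^2[\xi,\zeta]\big)\,,\\
\{B_\xi,B_\zeta\}&=\tfrac12\tr\big((B\xi+\xi B)[B,\zeta]\big)\,,\\
\{A_\xi,B_\zeta\}&=\tfrac12\tr\big((B\zeta+\zeta B)\,\xi A-A\xi\,[B,\zeta]\big)\,.
\end{align*}
These are \eqref{UU} and \eqref{XZ} with $(A,B)$ in place of $(X,Z)$.
\end{proof}

The following proposition will give the commuting Hamiltonians. The last step of its proof is taken from \cite[Appendix A.4]{F1}.

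\begin{prop}\label{invol}
Let $U,\varepsilon$ be as in Lemma \ref{basic}, and put $\Psi=\Theta^{-\varepsilon}$, $L(\eta)=(1+\eta\Psi)U$. Then $\{\tr L(\eta)^k,\tr L(\eta')^l\}=0$ for all $\eta,\eta'\in\CC$ and $k,l\geq1$.
\end{prop}

\begin{proof}
Let $f=\frac1k\tr L(\eta)^k$ and $R=L(\eta)^{k-1}$. If $U\neq1+XY$ we may assume that $m$ divides $k$, since otherwise $f=0$. Then
\[
\dd f=\tr(\xi\,\dd U+\xi'\,\dd\Psi)\,,\qquad \xi=R(1+\eta\Psi)\,,\quad\xi'=\eta UR\,,
\]
where $\xi,\xi'$ have the required block shapes. Note that $\Psi\xi'-\xi U=\xi'\Psi-U\xi=-UR$. As $\nabla U_\zeta=[U,\zeta]$, the identity \eqref{UU} and the identity \eqref{mom} for the unframed cycle give
\[
\{f,U_\zeta\}=\frac\varepsilon2\tr\big((\Psi\xi'+\xi'\Psi-U\xi-\xi U)[U,\zeta]\big)=-\varepsilon\tr\big(UR\,[U,\zeta]\big)\,.
\]
So $\{f,U\}=\varepsilon U[U,R]$. Moreover $\{f,\Psi\}=0$ by \eqref{mom}, because $f$ is invariant. Hence
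\[
\{f,\tr L(\eta')^l\}=\varepsilon\,l\,\tr\big(L(\eta')^l\,[U,R]\big)\,.
\]
For $\eta\neq\eta'$, the matrix $U$ is a linear combination of $L(\eta)$, which commutes with $R$, and $L(\eta')$, which commutes with $L(\eta')^l$. So the trace vanishes. The case $\eta=\eta'$ follows by continuity.
\end{proof}

\section{The phase space of the spin RS model}\label{jordan}

Take $m=1$ and $q_0=t$, and rename $(X,Z)$ as $(A,B)$. The Poisson variety $\Cntd:=\Cc^\circ(1)$ consists of the $\Gl_n$-orbits of solutions of
\begin{equation}\label{jord}
K:=ABA^{-1}B^{-1}=t\,T_{w_d}\cdots T_{w_1}\,.
\end{equation}
Let $\As$ have columns $W_\alpha$, and let $\Cs$ have rows $V_\alpha T_{w_{\alpha-1}}\cdots T_{w_1}B$. Then \eqref{jord} becomes $ABA^{-1}=tB+t\As\Cs$.

Put $u=W_1+\dots+W_d$. At a generic point we can choose $A=\diag(\mathsf x_1,\ldots,\mathsf x_n)$ and $u=(1,\ldots,1)^\top$, uniquely up to a permutation. Then
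\begin{equation}\label{chart}
B_{ij}=\frac{t\,\mathsf x_jf_{ij}}{\mathsf x_i-t\mathsf x_j}\,,\qquad f_{ij}=(\As\Cs)_{ij}\,.
\end{equation}
This is the Lax matrix of the trigonometric spin RS system, whose equations of motion are generated by $\tr B$ \cite{CF2}.

We will need some explicit points. Taking for $A$ a cyclic permutation matrix and for $B$ a diagonal matrix, we can make $K$ any diagonal matrix of determinant $1$. For $d\leq n$ and $(e_i)$ the standard basis, this gives solutions of \eqref{jord} with
\begin{equation}\label{point}
K=\diag(\kappa_1,\ldots,\kappa_d,t,\ldots,t)\,,\qquad W_\alpha=e_\alpha\,,\qquad V_\alpha=(t^{-1}\kappa_\alpha-1)\,e_\alpha^\top\,,
\end{equation}
where $\kappa_1,\ldots,\kappa_d,t$ are pairwise distinct.

\section{MQVs for cyclic quivers}\label{cyclic}

In this section $m\geq2$.

\subsection{The Poisson isomorphism}\label{ss:iso}

\begin{thm}\label{main}
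There is an isomorphism of Poisson varieties $\psi:\Cntd\to\Cc^\circ(m)$ which sends $(A,B,V'_\alpha,W'_\alpha)$ to the point
\begin{equation}\label{psi}
\begin{gathered}
X_s=1\,,\quad Z_s=t_sB\quad(0\leq s\leq m-2)\,,\qquad X_{m-1}=A\,,\quad Z_{m-1}=tA^{-1}B\,,\\
V_\alpha=V'_\alpha A\,,\qquad W_\alpha=A^{-1}W'_\alpha\,.
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
A unique element of $G$ with $g_0=1$ brings a point of $\NN^\circ(m)$ to the form $X_0=\dots=X_{m-2}=1$. The subgroup preserving this form is the diagonal $\Gl_n$. Define $A,B,V'_\alpha,W'_\alpha$ by $X_{m-1}=A$, $Z_0=t_0B$ and the second line of \eqref{psi}. The equations \eqref{level} for $s\neq0$ are then equivalent to the first line of \eqref{psi}. The equation for $s=0$ reads $B=t\,T_{w_d}\cdots T_{w_1}A^{-1}BA$, and conjugation by $A$ turns it into \eqref{jord} for $(A,B,V'_\alpha,W'_\alpha)$. So $\psi$ is an isomorphism of varieties.

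The map $\pi$ sends the point \eqref{psi} to $(A,\,A^{-1}BA,\,V'_\alpha A,\,A^{-1}W'_\alpha)$, which is conjugate to $(A,B,V'_\alpha,W'_\alpha)$. Thus $\pi$ maps $\NN^\circ(m)$ to $\NN^\circ(1)$ and induces $\psi^{-1}$. By Proposition \ref{contract}, pulling back by $\pi$ preserves invariant functions and their brackets. Hence $\psi^{-1}$ is Poisson.
\end{proof}

The spin matrices $\As^{(m)}$ and $\Cs^{(m)}$ of \cite{F1} have columns $W_\alpha$ and rows $t^{-1}V_\alpha T_{w_{\alpha-1}}\cdots T_{w_1}Z_{m-1}$ respectively. The second line of \eqref{psi} says that $\As^{(m)}=A^{-1}\As$ and $\Cs^{(m)}=\Cs$, so $\psi$ is exactly the map of \cite[Propositions 5.2 and 5.3]{F1}. By Proposition \ref{irred}, its source and target are dense in $\Cc(1)$ and $\Cc(m)$.

The coordinates of Section \ref{jordan} now pass to $\Cc(m)$. If $\Lambda$ is a diagonal $m$-th root of $A=\diag(\mathsf x_i)$, acting by $g_s=\Lambda^{-s}$ for $0\leq s<m$ makes every $X_s$ equal to $\Lambda$. The choices of an ordering and of a root account for the symmetry group $S_n\ltimes\Z_m^n$ described in \cite{F1}.

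\subsection{Commuting Hamiltonians}\label{ss:ham}
Proposition \ref{invol} and Theorem \ref{vdb} give at once the following result, which is \cite[Theorem 5.4]{F1}.

\begin{thm}\label{comm}
Let $L(\eta)$ be one of
\[
(1+\eta\Theta^{-1})X\,,\qquad(1+\eta\Theta^{-1})(1+XY)\,,\qquad(1+\eta\Theta)Y\,,\qquad(1+\eta\Theta)Z\,.
\]
The functions $\tr L(\eta)^k$, for $k\geq1$ and $\eta\in\CC$, Poisson commute on $\Cc(m)$, or on $\Cc^\circ(m)$ in the last case.
\end{thm}

The three families $F,G,H$ of \cite{F1} are the coefficients $I_{j,l}$ in
\[
\tr(P+\eta P')^j=\sum_{l=0}^jI_{j,l}\,\eta^l
\]
for the following pairs of matrices on $\Cntd$, which we list with a constant $c$:
\begin{align*}
F:&\qquad P=B\,,&&P'=A^{-1}BA\,,&&c=t^{-1}\,;\\
G,H:&\qquad P=p(B)A^{-1}\,,&&P'=KP\,,&&c=t\,.
\end{align*}
Here $p(z)=z^m$ for $G$, and $p(z)=\prod_s(z-t_s^{-1})$ for $H$.

Each family is in involution. For $F$, apply Proposition \ref{invol} to the Jordan quiver with $U=B$, which gives the functions $\tr(B+\eta KB)^j=\tr(P'+\eta P)^j$. For $G$ and $H$, take $U=Z$ and $U=Y$ respectively. At the point \eqref{psi} the blocks of $\Theta$ are $q_0t^{-1}A^{-1}KA$ and $q_1,\ldots,q_{m-1}$. Multiplying around the cycle gives
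\[
\tr L(\eta)^{jm}=m\Big(\prod_st_s\prod_{s\neq0}(1+\eta q_s)\Big)^j\,\tr\big(P+\eta q_0t^{-1}P'\big)^j\,,
\]
and Theorems \ref{main} and \ref{comm} apply.

\subsection{Functional independence}\label{ss:ind}
From here on $d\leq n$. Put
\[
J=\{(j,l)\mid1\leq j\leq n,\ 0\leq l<\min(j,d)\}\,,\qquad N=|J|=nd-\tfrac12d(d-1)\,.
\]

\begin{prop}\label{indep}
In each of the three families, the functions $I_{j,l}$ with $(j,l)\in J$ have independent differentials on a dense open subset of $\Cntd$. Every other $I_{j,l}$ is a polynomial in them.
\end{prop}

\begin{proof}
In all three cases $P'$ is conjugate to $P$; for $G$ and $H$, note that $P'=(AB)A^{-1}p(B)(AB)^{-1}$. Also $S=P'-cP$ has rank at most $d$, since $K-t$ does. So we can write
\[
\chi(\mu,\eta):=\det(\mu-P-\eta S)=\mu^n+\sum_{j=1}^n(-1)^j\mu^{n-j}\sum_{k=0}^{\min(j,d)}a_{j,k}\,\eta^k\,.
\]
The $j$-th elementary symmetric function of the eigenvalues of $P+\eta P'=(1+c\eta)P+\eta S$ is $e_j(\eta)=\sum_ka_{j,k}\eta^k(1+c\eta)^{j-k}$. The equality of the characteristic polynomials of $P'$ and $P$ means that
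\begin{equation}\label{constr}
\sum_ka_{j,k}\,c^{j-k}=a_{j,0}\qquad(1\leq j\leq n)\,.
\end{equation}

By Newton's identities and $I_{j,j}=I_{j,0}$, the $I_{j,l}$ indexed by $J$ determine the $e_j(\eta)$ modulo $\eta^d$, and hence the $a_{j,k}$ indexed by $J$. These determine the remaining $a_{j,k}$ by \eqref{constr}, and so all the $I_{j,l}$. Each step is polynomial. It therefore suffices to show that the $a_{j,k}$ indexed by $J$ are algebraically independent.

Choose generic values for them, and define $\chi$ using \eqref{constr}. Then $\chi(\mu,0)$ has simple nonzero roots. Since $c^j\neq1$, the numbers $a_{1,1},\ldots,a_{d,d}$ are generic too. Lemma \ref{pencil} thus gives $P$ and $S$ with $\rk S=d$ which realise $\chi$. By \eqref{constr}, the matrix $P'=cP+S$ has the same simple spectrum as $P$, so the two are conjugate.

Such a pair comes from some $A,B\in\Gl_n$. For $F$, take $B=P$ and any $A$ with $A^{-1}PA=P'$. For $G$ and $H$, take $B$ with $BPB^{-1}=PP'P^{-1}$, rescale it so that $p(B)$ is invertible, and put $A=P^{-1}p(B)$; then $K=P'P^{-1}$. In each case $\rk(K-t)=d$, so $ABA^{-1}=tB+t\As\Cs$ for some $\As,\Cs$. Hence the $a_{j,k}$ take generic values on the variety of all such $(A,B,\As,\Cs)$. By Proposition \ref{irred}, the set $\NN^\circ(1)$, which is nonempty by \eqref{point}, is dense in that variety.
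\end{proof}

\subsection{The second reduction}\label{ss:red}
Following \cite{KrZ,F1}, the group $\mathcal H\subset\Gl_d$ fixing $(1,\ldots,1)^\top$ acts by $(\As,\Cs)\mapsto(\As h,h^{-1}\Cs)$. The formula is the same on both sides of $\psi$. Where $\rk(\As\Cs)=d$ the action is free, and its orbits are the fibres of $(A,B,\As,\Cs)\mapsto(A,B,u)$. A dense smooth open subset $\mathcal R$ of the reduced space therefore consists of $\Gl_n$-orbits of triples $(A,B,u)$, described by $(\mathsf x_i,f_{ij})$ as in \eqref{chart}. Its dimension is $2nd-d(d-1)=2N$. Integrability is a generic property, so we are free to shrink $\mathcal R$.

\begin{thm}\label{liouville}
The Poisson bracket descends to $\mathcal R$ and is generically non-degenerate there. For each of the families $F,G,H$, the $N$ functions $I_{j,l}$ with $(j,l)\in J$ form a Liouville integrable system on $\mathcal R$.
\end{thm}

\begin{proof}
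We work with the Jordan quiver. Since $\nabla_{w_\alpha}u_\xi=W_\alpha\xi$ and $\nabla_{v_\alpha}u_\xi=-\xi W_\alpha$, the contributions of the vertices $0$ and $\infty$ to $\{u_\xi,u_\zeta\}$ cancel. For a function $f$ of $A,B$ we have $\{f,u_\zeta\}=-\frac12\tr(\nabla f\,u\zeta)$. So the functions of $A,B,u$ are closed under the bracket, which therefore descends. The $I_{j,l}$ depend only on $A,B$, so they descend as well. They commute by \S\,\ref{ss:ham}.

Consider a point where the differentials in Proposition \ref{indep} are independent, $K-t$ has rank $d$, and $u,Ku,\ldots,K^{d-1}u$ are independent. The last two conditions hold at \eqref{point}, so such points are dense by Proposition \ref{irred}. At such a point, \eqref{jord} shows that the $W_\alpha$ span the column space of $K-t$ and that the $V_\alpha$ span its row space.

Let $f$ be a linear combination of our $N$ functions. As $\nabla f=0$, the vector field $\{f,-\}$ annihilates $V_\alpha$ and $W_\alpha$ by \eqref{br}, and it annihilates $K$ by \eqref{mom}. Suppose that its projection to $\mathcal R$ vanishes at our point. Then its components along $(A,B,u)$ are $([\xi,A],[\xi,B],\xi u)$ for some matrix $\xi$, and so $\xi u=0$ and $[\xi,K]=0$. The vectors $K^iu$ span the column space of $K-t$, hence $\xi(K-t)=(K-t)\xi=0$. This gives $\xi W_\alpha=0$ and $V_\alpha\xi=0$. Thus $\{f,-\}$ is tangent to the $\Gl_n$-orbit, and it vanishes at the corresponding point of $\Cntd$. The bracket of $\Cntd$ is non-degenerate, so $\dd f=0$ there and the linear combination is trivial.

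We have found $N$ commuting functions on $\mathcal R$ with generically independent Hamiltonian vector fields. These vectors span an isotropic subspace of the tangent space to the symplectic leaf. The leaf therefore has dimension at least $2N=\dim\mathcal R$.
\end{proof}

\subsection{Final remarks}\label{ss:final}
Theorem \ref{liouville} differs from \cite[Theorem 5.8]{F1} in two details.

First, the index set there is $l\leq\min(j-1,d)$. It has $N+n-d$ elements, so the functions it lists cannot be independent when $d<n$. By Proposition \ref{indep} they generate the same algebra as our $N$ functions, so they define the same integrable system.

Second, the family $F$ is introduced in \cite{F1} through $U=1+XY$, and is then identified with the one we use. At the point \eqref{psi}, this choice of $U$ gives
\[
\tr L(\eta)^j=\sum_{s\neq0}(t_s+\eta t_{s-1})^j\,\tr B^j+\tr\big(t_0B+\eta\,tA^{-1}BA\big)^j\,.
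\]
The coefficients are related to our $I_{j,l}$ by a triangular linear map, which is invertible when $\sum_st_s^j\neq0$. Theorem \ref{liouville} thus holds for them if these sums are nonzero for $j\leq n$. Some condition is needed: for $m=2$ and $q_1=-1$ we have $\tr L(\eta)=0$, and when $d=n$ fewer than $N$ functions remain.

\appendix

\section{Irreducibility}

We adapt the dimension count of Crawley-Boevey for additive moment maps \cite{CB}. Irreducibility questions for related varieties are studied in \cite{Shu}, and we claim no priority for the statement below.

Let $m\geq1$. Let $W$ have columns $W_\alpha$, and let $D$ have rows $D_\alpha=q_0V_\alpha T_{w_{\alpha-1}}\cdots T_{w_1}T_{y_{m-1}}$. Then
\[
q_0T_{w_\alpha}\cdots T_{w_1}T_{y_{m-1}}=q_0T_{y_{m-1}}+\sum_{\beta\leq\alpha}W_\beta D_\beta\,,
\]
so the $V_\alpha$ can be recovered from $D$ whenever these sums and $T_{y_{m-1}}$ are invertible. This identifies $\NN(m)$ with an open subset of the variety $\widehat\NN$ defined by
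\begin{equation}\label{lin}
X_sY_s-q_sY_{s-1}X_{s-1}-\delta_{s,0}\,WD=q_s-1\qquad(s\in\Z_m)\,.
\end{equation}
For $m=1$ and $X=A$ invertible, this is the equation $ABA^{-1}=tB+t\As\Cs$ with $W=\As$ and $D=t\Cs A$.

\begin{prop}\label{irred}
The variety $\widehat\NN$ is irreducible, and it dominates the space $E$ of all $(X,W)$. In particular $\Cc(m)$ is irreducible and $\Cc^\circ(m)$ is dense in it.
\end{prop}

\begin{proof}
Put $\nu=\dim E=mn^2+nd$. Every component of $\widehat\NN$ has dimension at least $2\nu-mn^2$. Over a point of $E$, \eqref{lin} is a linear system for $(Y,D)$. Its corank $r$ is the dimension of the space of tuples $\theta=(\theta_s)$ of $n\times n$ matrices with
\begin{equation}\label{theta}
\theta_sX_s=q_{s+1}X_s\theta_{s+1}\,,\qquad\theta_0W=0\,.
\end{equation}
We claim that the solutions $(X,W,\theta)$ of \eqref{theta} with $\theta\neq0$ form a variety of dimension less than $\nu$. Granting this, the locus of corank $r>0$ in $E$ has dimension less than $\nu-r$. Its preimage in $\widehat\NN$ then has dimension less than $2\nu-mn^2$. So the affine bundle over the nonempty open set $\{r=0\}$ is dense in $\widehat\NN$, and the proposition follows.

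To prove the claim, let $c_i(s,\lambda)$ be the number of Jordan blocks of $\theta_s$ with eigenvalue $\lambda$ and size at least $i$. Let $\rho(s,\lambda)=(s+1,\lambda/q_{s+1})$, which is a permutation of $\Z_m\times\CC$. The centralisers of the $\theta_s$ have total dimension $\sum_{i,z}c_i(z)^2$, and the solutions $X$ form a space of dimension $\sum_{i,z}c_i(z)c_i(\rho z)$, where $z$ runs over $\Z_m\times\CC$. So the triples with all $\theta_s$ in prescribed conjugacy classes form a variety of dimension
\[
\nu-\frac12\sum_{i,z}\big(c_i(z)-c_i(\rho z)\big)^2-d\,\rk\theta_0\,.
\]
Since $t$ is not a root of unity, the orbits of $\rho$ in $\Z_m\times\CC^\times$ are infinite. Suppose that the support of $c_1$ meets $k$ of them. Along each of these $c_1$ jumps at least twice, so together they contribute at least $k$ to the half-sum. On the other hand, such tuples of conjugacy classes form countably many families with $k$ parameters. Each family therefore gives a set of dimension at most
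\[
\nu-\frac12\sum_s(\rk\theta_s-\rk\theta_{s+1})^2-d\,\rk\theta_0\,,
\]
where we have kept only the terms with $i=1$ and $\lambda=0$. This is less than $\nu$ unless $\theta=0$.
\end{proof}

\section{Pencils with a prescribed spectral curve}

Determinantal representations of plane curves are classical; see \cite{Pl} for their history and for a construction. We need a version with control on the rank.

\begin{lem}\label{pencil}
Let $S=\diag(\sigma_1,\ldots,\sigma_n)$, where $\sigma_1,\ldots,\sigma_d$ are distinct and nonzero, and $\sigma_i=0$ for $i>d$. Put $\ell_i=\mu-\sigma_i\eta$. Let $\chi(\mu,\eta)$ be a polynomial of degree at most $d$ in $\eta$, whose homogeneous part of top degree is $\ell_1\cdots\ell_n$. Then $\chi=\det(\mu-P-\eta S)$ for some $P$.
\end{lem}

\begin{proof}
Take $P$ with ones on the superdiagonal and zeros above it. The only cycles contributing to the determinant are of the form $(i,i+1,\ldots,i+r-1)$. So for $1\leq r\leq n$, the homogeneous part of degree $n-r$ of the determinant is
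\[
-\sum_iP_{i+r-1,i}\;p_i\,,\qquad p_i=\prod_{k<i}\ell_k\prod_{k\geq i+r}\ell_k\,,
\]
plus terms involving only the entries $P_{i+r'-1,i}$ with $r'<r$. Let $\delta=\min(d,n-r)$. For $i\leq\delta$, the form $\ell_i$ divides $p_{i+1},\ldots,p_{\delta+1}$ but not $p_i$. Hence $p_1,\ldots,p_{\delta+1}$ are independent. They are therefore a basis of the forms of degree $n-r$ that have degree at most $d$ in $\eta$. All terms of the determinant have degree at most $d$ in $\eta$, so we can match $\chi$ in degree $n-r$ successively for $r=1,\ldots,n$.
\end{proof}

\end{document}
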